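\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\sE}{{\mathcal E}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Fil}{\mathrm{Fil}}
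\newcommand{\Ha}{\mathrm{Ha}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Spf}{\mathrm{Spf}\,}

\begin{document}

\title[A converse to $p$-adic uniformization]{A converse to the uniformization of $p$-adic curves via Higgs-de Rham flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an algebraic closure of $\F_p$, $p\geq 5$, and let $X$ be a projective curve of genus $2\leq g<p$ with good reduction over an arbitrarily ramified finite extension of $W(k)[1/p]$. Suppose that $X$ carries a rank two de Rham local system with unramified coefficients, Hodge-Tate weights in $\{0,1\}$ and maximal Higgs field. We prove that, after a finite extension, the curve and the local system descend to $W(k)$ and arise from a periodic Higgs-de Rham flow. For coefficients in $\Z_p$ this holds in every genus $g\not\equiv 1 \bmod p$. We also construct from the Hitchin fibration an explicit Hasse invariant on the moduli space of curves, whose nonvanishing can replace the genericity assumption in the existence theorem of Mochizuki and Lan-Sheng-Yang-Zuo.
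\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hitchin \cite{Hi} derived the uniformization of a compact Riemann surface $X$ of genus $g\geq 2$ from the graded Higgs bundle
\begin{equation}\label{unif}
(L\oplus L^{-1},\theta),\qquad L^2\cong\Omega^1_X,\qquad \theta: L\stackrel{\cong}{\longrightarrow}L^{-1}\otimes\Omega^1_X .
\end{equation}
We say that a rank two graded Higgs bundle has \emph{maximal Higgs field} if it is a sum of two line bundles $E^1\oplus E^0$ and $\theta:E^1\to E^0\otimes\Omega^1_X$ is an isomorphism.

Over $p$-adic fields there are two kinds of analogues. The first concerns the geometric fundamental group. Xu and Zhu \cite{XZ} have shown that on every curve over $\mathbb C_p$, for a suitable choice of the lifting used in Faltings' correspondence \cite{Fa2}, the Higgs bundle \eqref{unif} comes from a $\mathbb C_p$-representation. The second concerns the arithmetic fundamental group, and it singles out special curves. Let $k=\bar{\F}_p$ with $p$ odd, $W=W(k)$ and $K_0=W[1/p]$. Mochizuki \cite{Mo} attached to a generic curve over $k$ canonical liftings to $W$ with crystalline projective representations. Lan, Sheng, Yang and Zuo \cite{LSYZ} obtained such liftings by requiring \eqref{unif} to be periodic under the Higgs-de Rham flow of \cite{LSZ}, which alternates the inverse Cartier transform with the grading of a Hodge filtration. A flow over $W$ of period dividing $f$ gives a crystalline local system with coefficients in $\Z_{p^f}=W(\F_{p^f})$.

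Two questions are left by this construction. Does it produce all arithmetic uniformizations? And how can one recognize a generic curve?

The first question cannot be settled inside the theory of flows, which lives over $W$. It is also natural to expect further examples over ramified fields, since an ordinary elliptic curve has, besides its canonical lifting, infinitely many quasi-canonical liftings over the fields $K_0(\mu_{p^n})$. Our main theorem says that for curves of genus $g<p$ with good reduction there are no further examples.

Let $K$ be any finite extension of $K_0$ and let $X$ be a smooth projective geometrically connected curve of genus $g\geq 2$ over $K$. Let $\LL$ be a local system of free $\Z_{p^f}$-modules of rank two on $X$. If $\LL$ is de Rham, the filtered flat bundle $H=D_{\rm dR}(\LL^\vee)$ decomposes into rank two summands $H_i$, $i\in\Z/f$. Here $\Z_{p^f}\subset W$ acts on $H_i$ through the $i$-th power of the Frobenius automorphism.

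\begin{definition}\label{defunif}
We call $\LL$ \emph{uniformizing} if it is de Rham, $\Fil^0H=H$, $\Fil^2H=0$, and $Gr_{\Fil}(H_0,\nabla)$ has maximal Higgs field. We write $\Sigma\ni 0$ for the set of $i\in\Z/f$ such that $\Fil^1H_i$ has rank one.
\end{definition}

The local systems of \cite[Corollary 1.3]{LSYZ} are uniformizing. By \cite{LZ}, the de Rham property and the weights can be tested at one point. No crystalline hypothesis is made, and the Higgs fields of the $H_i$, $i\neq 0$, are arbitrary.

\begin{theorem}\label{main}
Assume $p\geq 5$ and $p>g$. For a uniformizing local system $\LL$ on $X$, the following are equivalent.
\begin{enumerate}
\item[(a)] $X$ has potentially good reduction.
\item[(b)] After a finite extension of $K$, $\LL$ is the Tate module of a $p$-divisible group over some semistable model of $X$.
\item[(c)] There are a smooth projective curve $Y$ over $W$ and a periodic Higgs-de Rham flow over $Y$, of period dividing $f$ and with initial term of maximal Higgs field, such that $(X,\LL)$ becomes isomorphic over a finite extension of $K$ to the generic fiber of $Y$ with the local system of the flow.
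\end{enumerate}
\end{theorem}

The bound on $p$ depends neither on $f$ nor on the ramification of $K$. It is sharp: for $g=p$, condition (b) does not imply (a), see Example \ref{drinfeld}. For $\Z_p$-coefficients the descent statement holds in almost every genus.

\begin{theorem}\label{main2}
Assume $p\geq 5$ and $p\nmid g-1$. If $\LL$ is uniformizing and $\Sigma=\{0\}$, for instance if $f=1$, then {\rm (a)} and {\rm (c)} are equivalent.
\end{theorem}

\begin{corollary}
Let $p\geq5$, and let $X$ have potentially good reduction and a moduli point which is not rational over $K_0$. If $p>g$, then $X$ carries no uniformizing local system. If $p\nmid g-1$, it carries none with coefficients in $\Z_p$.
\end{corollary}

We turn to the second question. Let $X_1$ be a stable curve of genus $g$ over $k$ with dualizing sheaf $\omega$. Put $n=3g-3$ and choose a basis $\delta_1,\dots,\delta_n$ of $H^0(X_1,\omega^2)$. Let $\mathcal C:H^0(\omega^{p+1})\to H^0(\omega^2)$ be the Cartier operator. For $q=\sum x_i\delta_i$ write
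\begin{equation}\label{prym}
\mathcal C\bigl(q^{\frac{p-1}{2}}\delta_j\bigr)^p=\sum_i m_{ij}(x)\,\delta_i^p,\qquad P(x)=\det\bigl(m_{ij}(x)\bigr).
\end{equation}
Then $P$ is a form of degree $n(p-1)/2$. When the spectral curve $y^2=q$ is smooth, $P(x)$ is the Hasse invariant of its Prym variety in the basis $\delta_j/y$. Thus $P$ is the Hasse invariant of the Hitchin fibration. We define
$$
\Ha(X_1)=\text{the coefficient of }(x_1\cdots x_n)^{p-1}\text{ in }P(x)^2 .
$$

\begin{theorem}\label{hasse}
Let $p$ be any odd prime and $g\geq 2$.
\begin{enumerate}
\item $\Ha$ is a nonzero section of $(\det\pi_*\omega^2)^{p-1}$ over $\overline{\mathscr M}_g\otimes\F_p$, where $\pi$ is the universal curve.
\item If $X_1$ is smooth and $\Ha(X_1)\neq 0$, then $X_1$ carries a nilpotent ordinary indigenous bundle. Hence it has a lifting to $W$ over which \eqref{unif} is periodic.
\end{enumerate}
\end{theorem}

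Let us indicate the closest earlier work. Xia \cite{Xia} proved that a proper curve over $k$ with a versally deformed $p$-divisible group of height two lifts uniquely to $W$. The rigidity argument of \S\ref{descent} is of the same kind, and its idea is already present in \cite{Mo}. What we have to show is that such an integral structure exists when the Higgs field is assumed maximal only in characteristic zero. Over a highly ramified base, $p$-divisible groups need not extend across closed points \cite{VZ}, and the Higgs field could vanish on the special fiber. We exclude both by a positivity statement, Proposition \ref{nef}. For curves in Hilbert and $U(2)$ Shimura varieties this statement is part of the description of the nef cone conjectured by Tian-Xiao \cite{TX} and proved by Yang \cite{Ya}. Our groups need not come from abelian schemes, so we give a direct proof. The passage from de Rham to crystalline local systems rests on the recent preprints \cite{DMY}, \cite{GY} and \cite{DLMS2}, whose results are stated in the Appendix.

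We do not prove that every curve is ordinary, which is a basic question of \cite{Mo2}; Theorem \ref{hasse} is only a sufficient criterion. We also do not treat marked points or ramified coefficients, and we do not know whether the restrictions on $p$ are needed for the implication from (a) to (c).

\section{Outline of the proof of the main theorem}

By a \emph{$\Z_{p^f}$-group} over a $W$-scheme we mean a $p$-divisible group $G$ of height $2f$ with an action of $\Z_{p^f}$. The value of its contravariant Dieudonn\'e crystal on the base, and its Hodge filtration, decompose as
$$
\omega_G=\bigoplus_{i\in\Z/f}\omega_i\ \subset\ \sH=\bigoplus_{i\in\Z/f}\sH_i ,
$$
with $\sH_i$ of rank two. On a smooth curve the connection induces Higgs fields $\theta_i:\omega_i\to(\sH_i/\omega_i)\otimes\Omega^1$. If $G$ lives on a model of $X$ and $\LL=T_pG$, then $(\sH_i,\nabla,\omega_i)$ restricts to $(H_i,\nabla,\Fil^1)$ on $X$, by the comparison theorem for $p$-divisible groups \cite{Fa1}. Accordingly $\Sigma$ will denote the set of $i$ with $\omega_i$ of rank one, and we always assume $0\in\Sigma$.

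\begin{definition}
A $\Z_{p^f}$-group over a smooth projective curve over $k$ is \emph{maximal} if $\theta_0$ is an isomorphism and $\deg\omega_i>0$ for all $i\in\Sigma$.
\end{definition}

The proof has three steps. The first produces a $p$-divisible group, but only on a blow-up over which we have no control.

\begin{theorem}\label{step1}
Let $p\geq5$, let $X$ have good reduction and let $\LL$ be uniformizing. After a finite extension of $K$ there is a $\Z_{p^f}$-group $G$ over a semistable model of $X$ with $T_pG=\LL$.
\end{theorem}

The second step is the main point. It uses the properness of the curve to remove the blow-up.

\begin{theorem}\label{step2}
Let $G$ be a $\Z_{p^f}$-group over a semistable model $\sX$ of $X$ such that $T_pG$ is uniformizing. Assume one of the following:
\begin{enumerate}
\item[(i)] $p>g$;
\item[(ii)] $X$ has good reduction, $\Sigma=\{0\}$ and $p\nmid g-1$.
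\end{enumerate}
Then the stable model of $X$ is smooth, $G$ descends to it, and the special fiber of the descended group is maximal.
\end{theorem}

The third step removes the ramification.

\begin{theorem}\label{step3}
Let $\sX$ be a smooth projective curve of genus at least two over $\sO_K$, and let $G$ be a $\Z_{p^f}$-group over $\sX$ with maximal special fiber. Then $(\sX,G)$ is the base change of a pair $(Y,G_Y)$ over $W$, which is determined by the special fiber.
\end{theorem}

These theorems are proved in the Appendix, in \S\S\ref{degrees}--\ref{degeneration} and in \S\ref{descent} respectively. Theorem \ref{hasse} is independent of them and is proved in \S\ref{hassesection}.

\begin{proof}[Proof of Theorems \ref{main} and \ref{main2}]
Clearly (c) implies (a), and (a) implies (b) by Theorem \ref{step1}. Assume (b), and in the case of Theorem \ref{main2} also (a). The model is normal, so the action of $\Z_{p^f}$ extends to the $p$-divisible group by Tate's theorem \cite{Ta}. Theorems \ref{step2} and \ref{step3} give a pair $(Y,G_Y)$ over $W$. Its Higgs field $\theta_0$ is an isomorphism, because it is one modulo $p$.

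The filtered Dieudonn\'e crystal of $G_Y$ is a Fontaine-Faltings module of weights in $[0,1]$ with endomorphism structure $\Z_{p^f}$, and its associated local system is $T_pG_Y$ \cite[Theorem 7.1]{Fa0}. By \cite{LSZ}, see \cite[Theorem 1.1]{LSYZ}, such modules are equivalent to periodic flows of period dividing $f$. The Higgs terms of the flow are the $Gr(\sH_i,\nabla)$, so we may let it start with $i=0$. This is (c).
\end{proof}

\section{The degrees of the Hodge bundles}\label{degrees}

In this section $G$ is a $\Z_{p^f}$-group over a smooth projective connected curve $C/k$ of any genus. Let $F_C$ be the absolute Frobenius. Frobenius and Verschiebung give exact sequences
\begin{equation}\label{zip}
0\to F_C^*(\sH_i/\omega_i)\to\sH_{i+1}\to F_C^*\omega_i\to 0 .
\end{equation}
Hence $\deg\sH_{i+1}=p\deg\sH_i$, and by periodicity $\deg\sH_i=0$ for all $i$. Put
$$
d_i=\deg\omega_i,\qquad \ell_i=\sum_{j\geq0}p^{-j}d_{i+j}.
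$$
Then $d_i=0$ for $i\notin\Sigma$, and
\begin{equation}\label{rec}
d_i=\ell_i-\ell_{i+1}/p .
\end{equation}

\subsection{Positivity}
The $d_i$ can be negative. The weighted sums behave better.

\begin{proposition}\label{nef}
\begin{enumerate}
\item $\ell_i\geq0$ for all $i$.
\item If $d_i\geq0$ for all $i$, then the $d_i$ with $i\in\Sigma$ are all positive or all zero.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $S$ be the perfection of $C$. Vector bundles on $S$ and maps between them come from a finite level. So they have degrees in $\Z[1/p]$, and a nonzero map of line bundles gives the usual inequality of degrees. Let $M=\bigoplus M_i$ be the value of the Dieudonn\'e crystal on $W(\sO_S)$. Each $M_i$ is locally free of rank two, and on $S$ we have
$$
M_i/pM_i=\sH_i,\qquad VM_{i+1}/pM_i=\omega_i .
$$

Fix $i$. By a \emph{vertex} we mean a locally free $W(\sO_S)$-lattice $\Lambda\subset M_i[1/p]$ with $\deg\Lambda/p\Lambda=0$, taken up to scaling by powers of $p$. An \emph{edge} $\Lambda\to\Lambda'$ is a pair of vertices with representatives $p\Lambda\subset\Lambda'\subset\Lambda$ such that $\Lambda'/p\Lambda$ is a line subbundle of $\Lambda/p\Lambda$. Its \emph{weight} is $\deg\Lambda'/p\Lambda$. If this weight is $a$, the reverse edge $\Lambda'\to p\Lambda$ has weight $\deg\Lambda/\Lambda'=-a$.

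Consider consecutive edges $\Lambda\to\Lambda'\to\Lambda''$ of weights $a$ and $a'$. If the second is not the reverse of the first, then $\Lambda''/p\Lambda'$ and $p\Lambda/p\Lambda'$ are distinct line subbundles of $\Lambda'/p\Lambda'$. The natural map
\begin{equation}\label{partial}
\Lambda''/p\Lambda'\longrightarrow\Lambda'/p\Lambda
\end{equation}
is then nonzero. Therefore
\begin{equation}\label{dich}
a'=-a\ \text{ if the second edge reverses the first},\qquad a'\leq a\ \text{ otherwise}.
\end{equation}

Now put $\Lambda_j=V^jM_{i+j}$ for $j\geq0$. Since $V$ is semilinear for the inverse of Frobenius, $\Lambda_j$ is a vertex and
$$
\Lambda_{j+1}/p\Lambda_j\cong (F_S^{-j})^*\omega_{i+j}.
$$
If $i+j\notin\Sigma$, then $\Lambda_j$ and $\Lambda_{j+1}$ are the same vertex. If $i+j\in\Sigma$, then $\Lambda_j\to\Lambda_{j+1}$ is an edge of weight $p^{-j}d_{i+j}$.

(1) Choose $m$ with $i+m\in\Sigma$. In the path from $\Lambda_0$ to $\Lambda_m$, delete an edge followed by its reverse, and repeat as long as possible. This does not change the total weight. By \eqref{dich} the remaining weights satisfy $b_1\geq\dots\geq b_s$, where $s\leq m$. If $s>0$, apply \eqref{dich} to the last remaining edge and to $\Lambda_m\to\Lambda_{m+1}$. It gives $b_s\geq-p^{-m}|d_{i+m}|$. In all cases
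$$
\sum_{j<m}p^{-j}d_{i+j}=b_1+\dots+b_s\geq -m\,p^{-m}\max_j|d_j| .
$$
Letting $m$ tend to infinity we get $\ell_i\geq0$.

(2) Suppose $i\in\Sigma$ and $d_i=0$, and let $i'$ be the next element of $\Sigma$ in cyclic order. Then \eqref{dich} gives $d_{i'}\leq0$, so $d_{i'}=0$. Continuing around $\Sigma$ proves the claim.
\end{proof}

\subsection{The projective line}

\begin{proposition}\label{line}
Let $C=\PP^1$.
\begin{enumerate}
\item If all $d_i$ vanish, then $G$ is constant.
\item If $\Sigma=\{0\}$, then $d_0=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For $i\in\Sigma$ the line bundles $\omega_i$ and $\sH_i/\omega_i$ are trivial. Starting from $i=0$ and using \eqref{zip} and $H^1(\PP^1,\sO)=0$, we see that every $\sH_i$ is trivial. The value of the Dieudonn\'e crystal on the formal projective line over $W$ is then a trivial bundle. Its connection is trivial, since there are no global one-forms. Frobenius and Verschiebung are horizontal, hence constant. The Dieudonn\'e functor is fully faithful over a smooth curve \cite{dJ}, so $G$ is constant.

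(2) A flat bundle on the projective line in characteristic zero is trivial. Hence the $F$-isocrystal of $G$ is constant, and so are its slopes. Use the notation of the previous proof with $i=0$. There is an integer $c$ such that $\Psi=p^{-c}V^f$ satisfies $\Psi M_0/pM_0=\omega_0$. We get consecutive edges
$$
M_0\to\Psi M_0\to\Psi^2M_0
$$
of weights $d_0$ and $p^{-f}d_0$. The map \eqref{partial} for these edges vanishes at a point exactly when $\Psi$ is nilpotent modulo $p$ there, that is, when $\Psi$ has slopes $(\frac12,\frac12)$ and not $(0,1)$. So it vanishes either nowhere or everywhere. Accordingly $p^{-f}d_0=d_0$ or $p^{-f}d_0=-d_0$, and $d_0=0$.
\end{proof}

\section{The degeneration argument}\label{degeneration}

We prove Theorem \ref{step2}. Let $C$ run over the normalizations of the irreducible components of the special fiber $\sX_k$. Write $g_C$ for the genus of $C$, and $d_i(C)$, $\ell_i(C)$ for the invariants of the pull-back of $G$ to $C$.

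\subsection{The special fiber}
As $\sX$ is flat with reduced special fiber,
$$
\sum_Cd_i(C)=e_i:=\deg\Fil^1H_i .
$$
We have $e_0=g-1$, and $e_i\leq g-1$ for all $i$. Indeed, if $\Fil^1H_i$ is horizontal then $e_i=0$. Otherwise it is a line bundle with nonzero Higgs field, and $2e_i\leq 2g-2$.

In characteristic $p$, a line bundle with a connection has degree divisible by $p$. Consequently
\begin{equation}\label{arakelov}
p\nmid d_0(C)\quad\Longrightarrow\quad\theta_0\neq0\text{ on }C\quad\Longrightarrow\quad d_0(C)\leq g_C-1 ,
\end{equation}
and a nonzero $\theta_0$ is an isomorphism when $d_0(C)=g_C-1$.

\begin{proposition}\label{fiber}
Under the assumptions of Theorem \ref{step2}, $\sX_k$ consists of a smooth curve $C_0$ of genus $g$ and of trees of projective lines attached to it. The group $G$ is maximal over $C_0$ and constant over each line.
\end{proposition}

\begin{proof}
Assume (i). By Proposition \ref{nef} (1), for every $C$ and $i$,
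$$
0\leq\ell_i(C)\leq\sum_{C'}\ell_i(C')=\sum_{j\geq0}p^{-j}e_{i+j}\leq\frac{p(g-1)}{p-1}<p .
$$
By \eqref{rec} we get $-1<d_i(C)<p$. As $d_i(C)$ is an integer,
$$
0\leq d_i(C)<p .
$$
Let $\mathscr C$ be the set of $C$ with $d_0(C)>0$. It is nonempty, and \eqref{arakelov} applies to its members. Thus
$$
g-1=\sum_{C\in\mathscr C}d_0(C)\leq\sum_{C\in\mathscr C}(g_C-1)\leq g-\#\mathscr C .
$$
It follows that $\mathscr C$ has one element $C_0$, that $g_{C_0}=g$, and that $\theta_0$ is an isomorphism over $C_0$. As $\sX_k$ has arithmetic genus $g$, its dual graph is a tree and all other components are projective lines. By Proposition \ref{nef} (2), $G$ is maximal over $C_0$ and all $d_i$ vanish on the lines. Proposition \ref{line} (1) concludes.

Assume (ii). The shape of $\sX_k$ is now given. By Proposition \ref{line}, $G$ is constant over the lines. Hence $d_0(C_0)=g-1$, which is prime to $p$. By \eqref{arakelov}, $G$ is maximal over $C_0$.
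\end{proof}

\subsection{Contracting the trees}

\begin{proof}[Proof of Theorem \ref{step2}]
By Proposition \ref{fiber} the stable model $\sX^{\rm st}$ is smooth with special fiber $C_0$. It remains to descend $G$ along the contraction $c:\sX\to\sX^{\rm st}$, which satisfies $c_*\sO=\sO$.

Let $T$ be one of the trees, $x=c(T)$, and $\hat\sX_T$ the formal completion of $\sX$ along $T$. The trivializations of $G$ over the components of $T$ can be matched one node at a time. So $G|_T\cong G_x\times T$ for a $p$-divisible group $G_x$ over $k$. This isomorphism defines a morphism from $\hat\sX_T$ to the Rapoport-Zink space of $G_x$ \cite[Theorem 2.16]{RZ}, and the morphism maps $T$ to a single point. It is therefore given by a homomorphism from the complete local ring at that point to
$$
H^0(\hat\sX_T,\sO)=\hat\sO_{\sX^{\rm st},x}.
$$
Thus $G|_{\hat\sX_T}$ is pulled back from $\hat\sO_{\sX^{\rm st},x}$.

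In particular each vector bundle $\mathcal A_m=\sO(G[p^m])$ is trivial on the formal neighborhood of every fiber of $c$. By the theorem on formal functions, $c_*\mathcal A_m$ is locally free and $c^*c_*\mathcal A_m=\mathcal A_m$. Since $c^*$ is fully faithful on vector bundles, the Hopf algebra structures and the transition maps descend. They define a $p$-divisible group, as can be checked on geometric fibers. The action of $\Z_{p^f}$ descends for the same reason.
\end{proof}

\begin{example}\label{drinfeld}
Let $\Gamma\subset\mathrm{PGL}_2(\Q_p)$ be a Schottky group such that the quotient of the Bruhat-Tits tree by $\Gamma$ has two vertices joined by $p+1$ edges. It is free of rank $p$ and preserves the parity of the vertices, so it lifts to a group of matrices with unit determinant. Drinfeld's special formal module \cite{Dr} then descends to the semistable curve $\Gamma\backslash\hat\Omega_W$, of genus $g=p$. It is a $\Z_{p^2}$-group. Its Tate module is uniformizing, because the period map is the inclusion $\Omega\subset\PP^1$. Thus (b) holds and (a) fails.
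\end{example}

\section{Descending to the Witt ring}\label{descent}

Let $G_1$ be a maximal $\Z_{p^f}$-group over a smooth projective curve $Y_1/k$ of genus at least two. We consider deformations of the pair $(Y_1,G_1)$, including the action of $\Z_{p^f}$, over Artin local $W$-algebras with residue field $k$.

\begin{lemma}\label{rigid}
Two deformations of $(Y_1,G_1)$ over the same ring are uniquely isomorphic.
\end{lemma}

\begin{proof}
Uniqueness follows from $H^0(Y_1,\sT_{Y_1})=0$ and the rigidity of homomorphisms of $p$-divisible groups. For existence we use induction on the length. Let $A'\to A$ be a surjection whose kernel $I$ is killed by the maximal ideal, and let $(Y',G')$, $(Y'',G'')$ be deformations over $A'$ of one pair over $A$. Put
$$
\sN=\bigoplus_{i\in\Sigma}\sN_i,\qquad \sN_i=\mathcal Hom(\omega_i,\sH_i/\omega_i).
$$
We use Grothendieck-Messing theory in the form of \cite[\S4]{Il}. Over an affine open subset, the liftings of a $\Z_{p^f}$-group form a torsor under the sections of $\sN\otimes_kI$. Pulling a lifting back by the automorphism attached to $v\in\sT_{Y_1}\otimes I$ changes it by $(\theta_i(v))_i$, up to a universal sign.

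Choose an affine covering $\{U_\alpha\}$ and isomorphisms $u_\alpha:Y'|_{U_\alpha}\to Y''|_{U_\alpha}$ lifting the identity. Let $\gamma_\alpha\in\sN(U_\alpha)\otimes I$ be the difference between $u_\alpha^*G''$ and $G'$. Since $\theta_0:\sT_{Y_1}\to\sN_0$ is an isomorphism, there is exactly one choice of $u_\alpha$ for which the $\sN_0$-component of $\gamma_\alpha$ vanishes. By uniqueness these $u_\alpha$ glue to an isomorphism $u:Y'\to Y''$. The $\gamma_\alpha$ then glue to a global section of $\sN\otimes I$. This section is zero because $\deg\sN_i=-2\deg\omega_i<0$. Hence $u^*G''\cong G'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{step3}]
Put $W_m=W/p^m$ and $B=\sO_K/p^m$. As $K/K_0$ is totally ramified, all tensor powers of $B$ over $W_m$ are Artin local with residue field $k$. By Lemma \ref{rigid}, the two pull-backs of $(\sX,G)\otimes B$ to $B\otimes_{W_m}B$ are uniquely isomorphic as deformations of the special fiber. Uniqueness gives the cocycle condition.

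The map $W_m\to B$ is faithfully flat. Descent along it is effective for the curve, which is canonically polarized, and for the finite group schemes $G[p^s]$. We obtain compatible pairs over the rings $W_m$. By Grothendieck's existence theorem they come from a pair $(Y,G_Y)$ over $W$ whose base change is $(\sX,G)$. The last assertion is again Lemma \ref{rigid}.
\end{proof}

\section{The Hasse invariant of a hyperbolic curve}\label{hassesection}

In this section $p$ is any odd prime, $\mu=(p-1)/2$ and $n=3g-3$.

\subsection{A totally degenerate curve}

\begin{proof}[Proof of Theorem \ref{hasse} (1)]
Formula \eqref{prym} makes sense in families of stable curves, with the trace map of the relative Frobenius in place of $\mathcal C$. Put $\lambda=\det\pi_*\omega^2$. Intrinsically $P$ takes values in $\lambda^{p-1}$. Taking the coefficient of $(x_1\cdots x_n)^{p-1}$ in a form of degree $n(p-1)$ is the projection to the top graded piece of $k[x]/(x_1^p,\dots,x_n^p)$, which is $\lambda^{1-p}$. Hence $\Ha$ is a section of $\lambda^{p-1}$.

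Let $X_1$ be totally degenerate. It has $n$ nodes, and the residues at the nodes identify $H^0(\omega^2)$ with $k^n$. Let $\delta_i$ be the corresponding basis. The section $q^\mu\delta_j$ has residue $x_j^\mu$ at the $j$-th node and residue zero at the others. Since $\mathcal C$ takes $p$-th roots of residues, $(m_{ij})$ is diagonal and $P=(x_1\cdots x_n)^\mu$. So $\Ha(X_1)=1$.
\end{proof}

\subsection{The Verschiebung}
Let $X_1$ be smooth and fix a theta characteristic $L_1$. An indigenous bundle is represented by a flat $\mathrm{SL}_2$-bundle with a line subbundle $L_1$ whose Higgs field is an isomorphism. These objects form a torsor under $H^0(\omega^2)$ \cite[Chapter I]{Mo}. We choose an origin, so that $x_1,\dots,x_n$ become coordinates on the torsor. In a local coordinate $t$, with $\partial=d/dt$, the connection is
$$
\nabla=\partial+\begin{pmatrix}0&q\\1&0\end{pmatrix},\qquad q=q_0+\sum x_i\delta_i ,
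$$
and the first basis vector spans $L_1$. The $p$-curvature $\psi=\nabla^p$ is horizontal and of trace zero. So there are polynomials $V_i$ with
$$
\tfrac12\tr\,\psi^2=\sum_iV_i(x)\,\delta_i^p .
$$
Their common zeros are the nilpotent indigenous bundles. The map $V$ is Mochizuki's Verschiebung, and the entry $h=\psi_{21}\in H^0(\omega^{p-1})$ is his square Hasse invariant. The leading term of $V$ and the relation between $dV$ and $h$ are due to him \cite[Chapter II, \S2]{Mo}. We repeat the computation in order to obtain the degree of the Jacobian $J=\det(\partial V_i/\partial x_j)$.

\begin{lemma}\label{versch}
We have $V_i=x_i^p+(\text{terms of lower degree})$ and
\begin{equation}\label{dV}
\sum_i\frac{\partial V_i}{\partial x_j}\,\delta_i^p=-\mathcal C(h\delta_j)^p .
\end{equation}
The polynomial $J$ has degree at most $n\mu$, and its part of degree $n\mu$ is $(-1)^nP$.
\end{lemma}

\begin{proof}
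Give $\partial^jq$ the weight $j+2$. Then $h$ and $\tr\,\psi^2$ are differential polynomials in $q$, homogeneous of weights $p-1$ and $2p$. Their derivative-free terms are read off from the $p$-th power of the matrix of $\nabla$. Hence $h=q^\mu+\cdots$ and $\frac12\tr\,\psi^2=q^p+\cdots$, where the omitted monomials have fewer factors.

Let $B=\partial\nabla/\partial x_j$, the matrix with the single entry $\delta_j$ in position $(1,2)$. Then
$$
\frac{\partial\psi}{\partial x_j}=\sum_{a=0}^{p-1}\nabla^aB\,\nabla^{p-1-a}=(\mathrm{ad}\nabla)^{p-1}B .
$$
As $\psi$ is horizontal,
$$
\frac{\partial}{\partial x_j}\bigl(\tfrac12\tr\,\psi^2\bigr)=\partial^{p-1}\tr(\psi B)=\partial^{p-1}(h\delta_j).
$$
This is \eqref{dV}, since $\mathcal C(a)^p=-\partial^{p-1}a$ in the coordinate $t$. The assertion on $J$ follows by comparing with \eqref{prym}.
\end{proof}

\subsection{A trace formula}
Let $R=k[x]/(V_1,\dots,V_n)$. By Lemma \ref{versch} it has a basis consisting of the monomials with all exponents less than $p$. Let $\epsilon:R\to k$ be the coordinate of $(x_1\cdots x_n)^{p-1}$ in this basis. Replacing $x_i^p$ by $x_i^p-V_i$ lowers the degree. So on a polynomial of degree at most $n(p-1)$, the value of $\epsilon$ is simply the coefficient of that monomial. The next lemma is a special case of \cite{SS}.

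\begin{lemma}\label{trace}
For $b\in R$ we have $\mathrm{Tr}_{R/k}(b)=\epsilon(bJ)$.
\end{lemma}

\begin{proof}
Write $V_i(x)-V_i(y)=\sum_ja_{ij}(x,y)(x_j-y_j)$, where the matrix $(a_{ij})$ is $\mathrm{diag}((x_i-y_i)^{p-1})$ plus terms of lower degree. Let
$$
\Delta=\det(a_{ij})=\sum_\alpha e_\alpha\otimes e'_\alpha\ \in R\otimes R .
$$
For degree reasons $(\epsilon\otimes1)\Delta=1$. By Cramer's rule $(a\otimes1)\Delta=(1\otimes a)\Delta$ for $a\in R$. Hence $a=\sum\epsilon(ae_\alpha)e'_\alpha$ for all $a$. Multiplication by $b$ therefore has trace $\sum\epsilon(be_\alpha e'_\alpha)$. Finally $\sum e_\alpha e'_\alpha=\Delta(x,x)=J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hasse} (2)]
The point is that $J^2$ has degree at most $2n\mu=n(p-1)$. Lemmas \ref{versch} and \ref{trace} give $\mathrm{Tr}(J)=\epsilon(J^2)=\Ha(X_1)$. Since $J$ vanishes exactly at the nonreduced points of $\mathrm{Spec}\,R$, we obtain
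\begin{equation}\label{sum}
\Ha(X_1)=\sum_{V(x)=0}J(x).
\end{equation}
If $\Ha(X_1)\neq0$, there is thus a nilpotent indigenous bundle $(H,\nabla)$ with $J\neq0$. By \eqref{dV} the map $\delta\mapsto\mathcal C(h\delta)$ is bijective on $H^0(\omega^2)$. So is its Serre dual
\begin{equation}\label{ord}
H^1(X_1,\sT)\stackrel{F^*}{\longrightarrow}H^1(X_1,\sT^{p})\stackrel{h}{\longrightarrow}H^1(X_1,\sT),
\end{equation}
which means that $(H,\nabla)$ is ordinary.

It remains to translate this into the hypotheses of \cite{LSYZ}. If $\psi$ vanished at a point, then by horizontality it would vanish there to order at least $p$. All the $\mathcal C(h\delta)$ would then vanish at that point, which is impossible as $\omega^2$ is base point free. So $\psi$ is nowhere zero. By Cartier descent its kernel is $(F^*L'^{-1},\nabla_{can})$ for a line bundle $L'$, and $\psi$ gives $L'^2\cong\omega$.

After twisting by the two-torsion line bundle $\mathscr L=L_1\otimes L'^{-1}$, our bundle is an extension of $(F^*L_1,\nabla_{can})$ by $(F^*L_1^{-1},\nabla_{can})$ with nonzero $p$-curvature. By \cite[Proposition 3.1, Lemmas 3.2 and 3.4]{LSYZ} it is the inverse Cartier transform of \eqref{unif} for some $W_2$-lifting of $X_1$. It contains $L_1\otimes\mathscr L$, and the projection $s:L_1\otimes\mathscr L\to F^*L_1$ satisfies $s^2=h$ up to a nonzero scalar. By \eqref{ord}, $s$ is ordinary in the sense of \cite[Definition 2.4]{LSYZ}. Now \cite[Proposition 3.6 and Theorem 2.5]{LSYZ} say that \eqref{unif} is periodic over $X_1$ and that the flow lifts, together with the curve, to $W$.
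\end{proof}

\section{Appendix: From local systems to $p$-divisible groups}

We prove Theorem \ref{step1}. Let $\sX$ be the smooth model of $X$, which we identify with its $p$-adic completion, and let $\varpi$ be a uniformizer of $K$. As usual, $F$-isocrystals on $\sX_k$ and on $\sX\otimes\sO_K/p$ are identified. We use the following results.

\begin{enumerate}
\item[(R1)] A de Rham $\Z_p$-local system on a smooth projective curve over $K$ becomes semistable, after a finite extension of $K$, on a finite cover with semistable reduction \cite{DMY}.

\item[(R2)] On a semistable formal scheme, a local system is semistable if and only if it is so at all classical points \cite[Theorem 1.1]{GY}. It is enough that it be semistable at the points corresponding to the generic points of the special fiber \cite[Theorem 1.1]{DLMS2}.

\item[(R3)] On a smooth formal scheme, a semistable local system has a functorial $F$-isocrystal with a nilpotent endomorphism $N$ satisfying $N\varphi=p\varphi N$. Its flat bundle on the generic fiber is $D_{\rm dR}$. The local system is crystalline if $N=0$ \cite{GY}.

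\item[(R4)] A crystalline local system with weights in $\{0,1\}$ on a smooth formal curve is the Tate module of a $p$-divisible group on the complement of finitely many closed points \cite[\S5]{DLMS1}. Indeed its completed prismatic $F$-crystal is locally free there, and \cite{AL} applies.

\item[(R5)] A crystalline $\Q_p$-local system is recovered on the pro-\'etale site from its filtered $F$-isocrystal $\sE$ as $\mathrm{Hom}_{\varphi,\Fil}(\sE,\mathbb B_{\rm cris})$. The same formula gives the rational Tate module of a $p$-divisible group over any formal model \cite{Fa1}, \cite{SW1}. The generic fiber of a Rapoport-Zink space is the space of $\Z_p$-lattices in the resulting local system on the admissible locus of the flag variety \cite[Lectures 23--24]{SW2}.
\end{enumerate}

\begin{lemma}\label{cris}
After a finite extension of $K$, the local system $\LL$ is crystalline.
\end{lemma}

\begin{proof}
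By (R1) and (R2), after enlarging $K$ there is a Galois cover $X'\to X$ with group $\Gamma$ such that $\LL$ is semistable at every closed point of $X'$. We may assume that $X'$ has a $\Gamma$-equivariant semistable model $\sY$ dominating $\sX$.

An element of $\Gamma$ of order prime to $p$ which acts trivially on a component of $\sY_k$ is trivial, since it fixes the uniformizer $\varpi$ of the local ring at the generic point of that component. So there is a dense open $\sU\subset\sX$ such that every closed point of $\sY_k$ above $\sU$ has a $p$-group as stabilizer.

Let $x$ be a closed point of $X$ specializing into $\sU$, and let $y\in X'$ lie above it. Then $K(y)/K(x)$ is Galois and its group is a quotient of the stabilizer of $y$, hence a $p$-group. This group acts linearly on $D_{{\rm st},K(y)}(\LL_x)$, which is free of rank two over $\Z_{p^f}\otimes_{\Z_p}K_0=K_0^f$. The group $\GL_2(K_0)$ has no element of order $p$, because $[K_0(\mu_p):K_0]=p-1>2$. So the action is trivial and $\LL_x$ is semistable.

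By (R2), $\LL$ is semistable on $\sU$ and then on $\sX$. The operator $N$ of (R3) acts on each $H_i$ as a nilpotent horizontal endomorphism. Now $H_0$ is irreducible: a horizontal line subbundle has degree zero, so it neither equals $\Fil^1H_0$ nor maps nontrivially to $H_0/\Fil^1H_0$, of degree $1-g$. Hence $N=0$ on the summand with $i=0$. Frobenius permutes the summands cyclically, so $N=0$.
\end{proof}

Let $\sE$ be the $F$-isocrystal of $\LL^\vee$. By (R4) there is a finite set $Z$ of closed points and a $p$-divisible group $G$ over $\sX-Z$ with Tate module $\LL$. Fix $x\in Z$. Choose a connected affine neighborhood $\Spf R$ containing no other point of $Z$, and an \'etale coordinate $t\in R$ whose only zero on the special fiber is $x$. Put $\bar R=R/\varpi$. We extend $G$ over the residue disc of $x$ in three stages. The first is standard, compare \cite[\S9]{Kr}.

\begin{lemma}\label{modpi}
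$G\otimes k$ extends to a $p$-divisible group $\bar G$ over $\bar R$ with isocrystal $\sE$.
\end{lemma}

\begin{proof}
Let $\tilde R$ be a $p$-adically complete smooth lifting of $\bar R$ over $W$, with a Frobenius lifting and a lifting of $t$. Let $M'$ be the Dieudonn\'e module of $G\otimes k$ over $\tilde R\langle1/t\rangle$, and put $M=\sE(\tilde R)\cap M'$. The module $M$ lies between two $\tilde R$-lattices of $\sE(\tilde R)$, so it is finitely generated. We have $M/pM\subset M'/pM'$, with equality after inverting $t$. Hence $M/pM$ is torsion free, $M$ is projective and $M$ extends $M'$. It is stable under the connection, Frobenius and Verschiebung, so it is a Dieudonn\'e crystal. By \cite{dJ} it comes from a $p$-divisible group.
\end{proof}

Let $R_a$ be the $p$-adic completion of $R[\varpi/t^a]$. Its generic fiber $U_a$ is the connected affinoid defined by $|t|^a\geq|\varpi|$.

\begin{lemma}\label{collar}
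For large $a$, the restriction of $\LL$ to $U_a$ is the Tate module of a $p$-divisible group over $R_a$.
\end{lemma}

\begin{proof}
Put $R^\dagger=\varinjlim R_a$. As $\bigcup_aR[\varpi/t^a]=R+\varpi R[1/t]$, the $p$-adic completion of $R^\dagger$ is
$$
R_\infty=R\langle1/t\rangle\times_{\bar R[1/t]}\bar R .
$$
By Milnor patching, $G$ and $\bar G$ define a $p$-divisible group $G_\infty$ over $R_\infty$.

Choose any lifting $G'$ of $\bar G$ to $R$ \cite{Il}. The kernel of $R_\infty/p\to\bar R$ is nilpotent. So a $p$-power multiple of the identity of $\bar G$ lifts to an isogeny $G'\to G_\infty$ over $R_\infty/p=\varinjlim R_a/p$. Its kernel is finitely presented and descends to a finite locally free subgroup of $G'$ over some $R_a/p$. Let $G^0$ be the quotient. It has isocrystal $\sE$ and pulls back to $G_\infty$ modulo $p$.

The module $M_a=\D(G^0)(R_a)$ is a projective lattice in $H|_{U_a}$. Consider the direct summand $\Fil^1H$ of $M_a\otimes R^\dagger[1/p]$, and the Hodge filtration of $G_\infty$ in $M_a\otimes R_\infty$. They agree over $R_\infty[1/p]=R\langle1/t\rangle[1/p]$. By \cite{BL} they glue to a direct summand of $M_a\otimes R^\dagger$. After increasing $a$, we obtain a direct summand of $M_a$ which is $\Fil^1H$ after inverting $p$ and is the Hodge filtration of $G^0$ modulo $p$.

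Grothendieck-Messing theory now gives a lifting $G_a$ of $G^0$ to $R_a$ which extends $G$ and has the same filtered isocrystal as $\LL$. By (R5), the identification $T_pG=\LL$ extends to an isomorphism $T_pG_a[1/p]\cong\LL[1/p]$ over $U_a$. The two lattices agree on a nonempty open subset of the connected space $U_a$, hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{step1}]
It remains to treat the closed disc $D=\{|t|^a\leq|\varpi|\}$. On the residue disc of $x$, the $F$-isocrystal $\sE$ is constant, equal to the isocrystal of $\bar G_x$. The filtration defines a map from $D$ to the flag variety. By (R5) this map lands in the admissible locus, and the lattice $\LL$ lifts it to the generic fiber of the Rapoport-Zink space $\sM$ of $\bar G_x$. Locally on $D$ such a map comes from a map of a formal model to $\sM$. Pulling back the universal group gives $p$-divisible groups with Tate module $\LL$.

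By quasi-compactness we have covered $X$ by finitely many affinoids, each having a formal model which carries a $p$-divisible group with Tate module $\LL$. By Raynaud's theory of formal models, there is an admissible blow-up $\sX'$ of $\sX$ covered by open subschemes that map to these models. After a finite extension of $K$ and a further blow-up, $\sX'$ is semistable, and in particular normal. By Tate's theorem \cite{Ta} the groups glue uniquely on the overlaps, and the action of $\Z_{p^f}$ extends to the glued group. Grothendieck's existence theorem makes it a $\Z_{p^f}$-group over the algebraic model.
\end{proof}

\end{document}
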